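# List coloring triangle-free planar graphs with two large lists on every odd cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a triangle-free planar graph with lists of size 3 on a vertex set $X$ and lists of size 4 elsewhere. Hu and Zhu conjectured that $G$ is colorable from these lists if every odd cycle has a vertex outside $X$. We prove that it is colorable if every odd cycle has two vertices outside $X$, and we also allow certain odd cycles with only one. In particular, the conjecture holds whenever $G[X]$ is a star forest. It was previously known when $G[X]$ consists of isolated vertices and isolated edges, with each edge at distance at least 15 from every other component. The method also extends the Kostochka–Yancey bound $(5n-2)/3$ to list-4-critical graphs.

## 1. Introduction

Graphs are finite and simple, and lists are nonempty finite sets of integers. For $X\subseteq V(G)$ we always write $Y=V(G)\setminus X$. Following Hu and Zhu, we call $X$ *3-sufficient* if $G$ is $L$-colorable whenever $|L(x)|=3$ for $x\in X$ and $|L(y)|=4$ for $y\in Y$.

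Triangle-free planar graphs are 3-colorable by Grötzsch's theorem and 4-choosable by degeneracy. Voigt [15] showed that they need not be 3-choosable.

**Conjecture** (Hu and Zhu [10]). *If $G$ is a triangle-free planar graph and $G[X]$ is bipartite, then $X$ is 3-sufficient.*

### Previous results

The conjecture was known in the following cases.

- $G$ itself is bipartite (Alon and Tarsi [1]).
- $X$ is independent (Hu and Zhu [10]).
- Every component of $G[X]$ is $K_1$ or $K_2$, and every $K_2$ is at distance at least 15 from every other component (Hartke, Li, Pappe, Soufan, Tian and Xiang [9]).

To our knowledge, the last is the strongest previous extension of the Hu–Zhu theorem. Its authors list the union of an arbitrary induced matching and an independent set as an open case.

### New results

The graph $G[X]$ is bipartite exactly when every odd cycle meets $Y$. Call $y\in Y$ **solitary** if some odd cycle contains $y$ and no other vertex of $Y$. Call $y\in Y$ **crowded** if it is adjacent to another vertex of $Y$, or lies on a 4-cycle with another vertex of $Y$.

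**Theorem 1.** *Let $G$ be a triangle-free planar graph with $G[X]$ bipartite. If at most four vertices of $Y$ are both solitary and crowded, then $X$ is 3-sufficient.*

**Corollary 2.** *In a triangle-free planar graph $G$, a set $X$ is 3-sufficient in each of the following cases.*

- (a) *Every odd cycle has at least two vertices outside $X$.*
- (b) *$G[X]$ is a star forest. This includes the case that $G[X]$ has maximum degree at most 1.*
- (c) *$G[X]$ is bipartite, $Y$ is independent, and no 4-cycle contains two vertices of $Y$.*

*Proof.* In (a) no vertex is solitary, and in (c) no vertex is crowded. An odd cycle of $G$ has length at least 5. If it has at most one vertex in $Y$, it therefore contains a four-vertex path in $G[X]$. A star forest has no such path, so (b) follows from (a). ∎

Part (b) strengthens the main theorem of [9] in two ways: it removes the distance condition, and it replaces single edges by stars of any size. Part (a) also allows long paths and even cycles in $G[X]$, and it contains all three previous results. Our proof uses none of them. We do not settle the full conjecture.

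The method has a consequence for graphs that need not be planar. A graph is *list-4-critical* if it is not 3-choosable but all its proper subgraphs are.

**Theorem 3.** *Every 3-colorable graph of maximum average degree at most $10/3$ is 3-choosable. Every list-4-critical graph on $n$ vertices has at least $(5n-2)/3$ edges.*

Kostochka and Yancey [13] proved this edge bound for ordinary 4-critical graphs. For list-4-critical graphs, the best earlier bound we know has leading term $8n/5$ [5]; see [4] for recent work on list-critical graphs.

### Outline

Section 2 bounds the number of edges of a minimal non-colorable graph from below, in terms of any set $Z$ whose deletion leaves a bipartite graph. Sections 3 and 4 find such a set $Z\subseteq Y$ of size at most $|Y|/2$ plus an error term. Section 5 shows that Euler's formula pays for the error term.

Apart from Euler's formula, the proof of Theorem 1 relies only on Hall's theorem and the standard representation of a cross-free family by a tree.

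## 2. Coloring nearly bipartite graphs

For $Z=\emptyset$, the next lemma is the bipartite case of the Alon–Tarsi theorem [1]. We write $d^+(v)$ for the out-degree of $v$.

**Lemma 4.** *Let $D$ be an orientation of a graph $G$, let $L$ be a list assignment, and let $Z\subseteq V(G)$ be such that $G-Z$ is bipartite. Suppose that:*

- (i) *$|L(v)|>d^+(v)$ for every $v\notin Z$;*
- (ii) *$d^+(z)\le 1$ for every $z\in Z$;*
- (iii) *if $z\in Z$ and $d^+(z)=1$, then $|L(z)|\ge3$, and moreover $|L(z)|\ge 4$ if $z$ has a neighbor in $Z$.*

*Then $G$ is $L$-colorable.*

*Proof.* We use induction on $|V(G)|+|E(G)|$. The claim is trivial if $G$ has no edges. The hypotheses, including nonemptiness of the lists, are preserved by deleting vertices or arcs and by reversing a directed cycle. They are also preserved by the following operation:

$(*)$ delete an arc, and delete at most one color from the list of its tail.

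*Reduction 1.* Suppose $D$ is not strongly connected. Choose a nonempty proper subset $S\subset V(G)$ with no arc leaving it, and color $G[S]$ by induction. For every arc $u\to v$ entering $S$, apply $(*)$, deleting the color of $v$ from $L(u)$. Then color $G-S$ by induction.

We may therefore assume that $D$ is strongly connected. Every arc then lies on a directed cycle, and every vertex of $Z$ has out-degree exactly 1.

*Reduction 2.* Suppose some $z\in Z$ has a neighbor $u$ and a color $c\in L(z)\setminus L(u)$. After reversing a directed cycle if necessary, the edge $zu$ is directed from $z$ to $u$. All other edges at $z$ are then directed toward $z$. Give $z$ the color $c$, and apply $(*)$ to each arc entering $z$, deleting $c$ from the list of its tail. Then color $G-z$ by induction. (This is the familiar device of saving a color; compare [3].)

We may therefore assume that
$$L(z)\subseteq L(u)\quad\text{whenever } z\in Z \text{ and } zu\in E(G).\tag{1}$$

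*Reduction 3.* Suppose an edge $ab$ of $G-Z$ has $|L(a)\cap L(b)|\le1$. Apply $(*)$ to it, deleting the common color if there is one. The two lists are now disjoint, so the coloring given by induction is also proper on $ab$.

We may therefore assume that
$$|L(a)\cap L(b)|\ge2\quad\text{for every edge } ab \text{ of } G-Z.\tag{2}$$

*The final coloring.* Suppose $G[Z]$ contains a cycle. The edges of this cycle use up all the out-degree of its vertices. By strong connectivity, $G$ is this cycle, and it can be colored greedily.

So assume that $G[Z]$ is a forest. By (1), all vertices in a component of $G[Z]$ have the same list. Let $(A,B)$ be a bipartition of $G-Z$, and color as follows.

- Each $a\in A$ receives $\min L(a)$.
- Each $b\in B$ receives $\max L(b)$.
- Each isolated vertex of $G[Z]$ receives the second smallest color in its list.
- Each other component of $G[Z]$ is properly colored with the second and third smallest colors of its common list.

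By (2), $\min L(a)<\max L(b)$ for every edge $ab$ with $a\in A$ and $b\in B$. By (iii), the color of each $z\in Z$ lies strictly between $\min L(z)$ and $\max L(z)$. By (1), it is therefore neither the minimum nor the maximum of any neighbor's list. Thus the coloring is proper. ∎

Call $G$ *$L$-critical* if it is not $L$-colorable but every proper induced subgraph is. We turn Lemma 4 into an edge bound by an orientation argument of the kind used in [1, 12].

**Lemma 5.** *Let $G$ be $L$-critical, and let $G-Z$ be bipartite. Suppose that each $z\in Z$ has $|L(z)|\ge3$, and has $|L(z)|\ge4$ if it has a neighbor in $Z$. Then*
$$|E(G)|>|Z|+\sum_{v\notin Z}\bigl(|L(v)|-1\bigr).$$

*Proof.* Put $t(v)=1$ for $v\in Z$ and $t(v)=|L(v)|-1$ otherwise. For $R\subseteq V(G)$, let $t(R)=\sum_{v\in R}t(v)$, and let $i(R)$ be the number of edges with at least one end in $R$.

If the conclusion fails, then $i(V(G))\le t(V(G))$. Choose an inclusion-minimal nonempty set $R$ with $i(R)\le t(R)$.

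Let $F$ be a nonempty set of edges meeting $R$, and let $S$ be the set of their ends in $R$. No edge of $F$ meets $R\setminus S$. Also $i(R\setminus S)\ge t(R\setminus S)$, either by minimality or because $R\setminus S$ is empty. Hence
$$|F|\le i(R)-i(R\setminus S)\le t(S).$$
By Hall's theorem, each edge meeting $R$ can be assigned to one of its ends in $R$ so that each $v\in R$ receives at most $t(v)$ edges. Direct each such edge away from its assigned end.

Color $G-R$, which is possible by criticality. For every edge from $v\in R$ to a vertex outside $R$, delete the color of that vertex from $L(v)$.

The oriented graph $G[R]$, with the reduced lists and the set $Z\cap R$, satisfies the hypotheses of Lemma 4. Indeed, a vertex outside $Z$ keeps more colors than its out-degree in $G[R]$. A vertex of $Z$ either keeps its whole list, or loses one color and has out-degree 0 in $G[R]$. So the coloring extends to $G$, a contradiction. ∎

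**Proof of Theorem 3.** Let $H$ be a 3-colorable graph on $n$ vertices that is $L$-critical for an assignment $L$ of 3-element lists. Take $Z$ to be a smallest color class of a 3-coloring of $H$. Lemma 5 gives
$$|E(H)|>2n-|Z|\ge 5n/3.$$
This proves the first assertion. It also proves the second for 3-colorable graphs. A list-4-critical graph that is not 3-colorable is 4-critical, and every 4-critical graph on $n$ vertices has at least $(5n-2)/3$ edges [13]. ∎

Planar graphs of girth at least 5 have maximum average degree less than $10/3$. So Theorem 3 also derives Thomassen's theorem [14], that these graphs are 3-choosable, from Grötzsch's theorem.

## 3. A parity lemma for hypergraphs

A hypergraph $(N,\mathcal E)$ consists of a finite set $N$ of *nodes* and a finite family $\mathcal E$ of subsets of $N$, called *hyperedges*. Repeated hyperedges are allowed and are counted separately.

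Fix a set $T\subseteq N$ of even size. A set $S\subseteq N$ is *odd* if $|S\cap T|$ is odd. It *cuts* a hyperedge $e$ if $e$ meets both $S$ and $N\setminus S$.

A subfamily $\mathcal J\subseteq\mathcal E$ is a *join* if every odd set cuts a member of $\mathcal J$. The sets that cut no member of $\mathcal J$ are exactly the unions of components of $(N,\mathcal J)$. Thus $\mathcal J$ is a join if and only if no component of $(N,\mathcal J)$ is odd.

**Lemma 6.** *If every odd set cuts at least two hyperedges, then there is a join $\mathcal J$ with*
$$|\mathcal J|\le \frac{|\mathcal E|}{2}+\frac{|T|}{4}.$$

*Proof.* Take a counterexample with $|\mathcal E|$ minimum and, subject to this, with $\sum_{e\in\mathcal E}|e|$ minimum. Then $T\ne\emptyset$, and so $\mathcal E\neq\emptyset$. Every hyperedge has at least two nodes, since smaller ones can be deleted.

Call a hyperedge *large* if it has at least three nodes. Call a set *tight* if it is odd and cuts exactly two hyperedges. The complement of a tight set is tight.

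To *contract* a set $U\subseteq N$, replace it by one node, which belongs to the new set $T$ exactly when $U$ is odd. The odd sets after contraction correspond to the original odd sets that contain $U$ or avoid it. Contraction therefore preserves the hypothesis, even if we then delete hyperedges contained in $U$.

**Claim 1.** *No hyperedge contains two nodes of $T$.*

Suppose $e$ does. Contract $e$ and delete it. This reduces $|\mathcal E|$ by 1 and $|T|$ by at least 2, so the desired bound drops by at least 1. Adding $e$ to a join of the smaller hypergraph gives a join of the original one. This contradicts minimality.

**Claim 2.** *If $f\in T$ lies in exactly two hyperedges, then at least one of them is large.*

Suppose they are $e_1=\{f,g_1\}$ and $e_2=\{f,g_2\}$, where possibly $g_1=g_2$. Contract $U=\{f,g_1,g_2\}$ and delete $e_1$ and $e_2$. By minimality, the resulting hypergraph has a join $\mathcal J'$ of size at most $|\mathcal E|/2+|T|/4-1$.

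View $\mathcal J'$ in the original hypergraph. No component of $(N,\mathcal J')$ avoiding $U$ is odd, and $\{f\}$ is an odd component. Since $|T|$ is even, exactly one of the one or two components meeting $\{g_1,g_2\}$ is odd. If it contains $g_i$, then $\mathcal J'\cup\{e_i\}$ is a join of the required size, a contradiction.

For $e\in\mathcal E$ and $v\in e$, a *witness* for $(v,e)$ is a tight set $S$ with $S\cap e=\{v\}$.

**Claim 3.** *Every pair $(v,e)$ with $v\in e$ has a witness.*

Suppose not, and replace $e$ by $e\setminus\{v\}$. A set stops cutting $e$ only if it or its complement meets $e$ in exactly $\{v\}$. No such set is tight, so the hypothesis is preserved. A join of the new hypergraph gives a join of the original one of the same size. This contradicts minimality.

Two sets $S,U\subseteq N$ *cross* if the four *quadrants* $S\cap U$, $S\setminus U$, $U\setminus S$ and $N\setminus(S\cup U)$ are all nonempty. Let $\mathcal L$ be a maximal family of pairwise non-crossing tight sets. It is nonempty and closed under complementation. The next step is a standard uncrossing argument; compare [11].

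**Claim 4.** *Every pair $(v,e)$ with $v\in e$ has a witness in $\mathcal L$.*

For a hyperedge $h$, let $\chi_h(S)=1$ if $S$ cuts $h$, and let $\chi_h(S)=0$ otherwise. For all $S,U\subseteq N$,
$$\chi_h(S\cap U)+\chi_h(S\cup U)\le\chi_h(S)+\chi_h(U).\tag{3}$$

Choose a witness $S$ for $(v,e)$ that crosses as few members of $\mathcal L$ as possible. If it crosses none, then $S\in\mathcal L$ by maximality. So suppose it crosses $U\in\mathcal L$.

Replacing $U$ by its complement if necessary, we may assume that $S\cap U$ is odd. Then $S\cup U$ is odd too. Sum (3) over all hyperedges. The left side is at least 4 and the right side equals 4. Hence $S\cap U$ and $S\cup U$ are tight, and (3) is an equality for every $h$.

If $v\in U$, then $S\cap U$ is a witness. If $v\notin U$, then $\chi_e(S\cap U)=0$ and $\chi_e(S)=1$, so equality in (3) forces $\chi_e(U)=0$. Thus $e\cap U=\emptyset$, and $S\cup U$ is a witness. In either case we obtain a witness $S'$ that is a union of quadrants and does not cross $U$.

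Now let $W\in\mathcal L$ be a set that does not cross $S$. Refer to a set and its complement as its two *sides*. Some side of $W$ lies in a side of $S$, and some side of $W$ lies in a side of $U$. These must be the same side of $W$, since otherwise a side of $S$ and a side of $U$ would cover $N$. So one side of $W$ lies in a single quadrant, and $W$ does not cross $S'$.

Therefore $S'$ crosses fewer members of $\mathcal L$ than $S$ does. This contradiction proves Claim 4.

We now use the tree representation of a cross-free family [6]. There are a tree $\mathcal T$ and a map $\pi:N\to V(\mathcal T)$ such that the edges of $\mathcal T$ correspond bijectively to the complementary pairs $\{S,N\setminus S\}$ in $\mathcal L$. Deleting the edge corresponding to this pair leaves two subtrees whose preimages under $\pi$ are $S$ and $N\setminus S$.

Say that a tree edge cuts a hyperedge if the corresponding set $S$ does. Each tree edge cuts exactly two hyperedges. Claim 4 becomes:

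$(**)$ if $v\in e\in\mathcal E$, then some tree edge separates $\pi(v)$ from all of $\pi(e\setminus\{v\})$.

Let $\ell$ be the number of leaves of $\mathcal T$, and let $b$ be the number of large hyperedges. We show that $\ell\le b\le\ell-2$, which is absurd.

*Lower bound.* Let $r$ be a leaf. The set $\pi^{-1}(r)$ is tight, so it contains a node $f\in T$. By $(**)$, this set cuts every hyperedge containing $f$. Hence $f$ lies in at most two hyperedges, and in exactly two because $\{f\}$ is odd. By Claim 2, $f$ lies in a large hyperedge. By Claim 1, different leaves give different large hyperedges. So $b\ge\ell$.

*Upper bound.* In each large hyperedge $e$, choose three nodes. By $(**)$, their images are distinct, and none lies on the path between the other two. So there is a tree vertex $r$ such that the three images lie in different components of $\mathcal T-r$. Assign $e$ to $r$. At least three tree edges at $r$ cut $e$.

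It follows that a tree vertex of degree $d\ge3$ is assigned at most $\lfloor 2d/3\rfloor$ hyperedges. For $d\ge4$, this is at most $d-2$.

Suppose a vertex $r$ of degree 3 is assigned two hyperedges $e$ and $e'$. Then each tree edge at $r$ cuts $e$ and $e'$ and nothing else. The three components of $\mathcal T-r$ have odd preimages and $|T|$ is even, so $\pi^{-1}(r)$ contains a node $f\in T$. Let $h$ be a hyperedge containing $f$. By $(**)$, the set $\pi(h\setminus\{f\})$ lies in a single component of $\mathcal T-r$. Thus exactly one tree edge at $r$ cuts $h$, a contradiction.

Every tree vertex of degree $d\ge3$ is therefore assigned at most $d-2$ hyperedges, and
$$b\le\sum_{r:\ \deg r\ge3}(\deg r-2)=\ell-2.$$
This completes the proof. ∎

## 4. Meeting all odd cycles of a plane graph

The *length* $|f|$ of a face $f$ of a plane graph is the number of edge-sides on it, so a bridge counts twice. Let $q(G)$ be the number of faces of odd length. It is even, because the lengths sum to $2|E(G)|$.

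Deleting an edge either shortens one face by 2, or merges two faces into one whose length is the sum of their lengths minus 2. Thus $q$ does not increase when we pass to a subgraph.

The link between odd cycles and joins of odd faces is due to Hadlock [8] for edge deletion, and to Fiorini, Hardy, Reed and Vetta [7] for vertex deletion. We include the short argument that we need.

**Lemma 7.** *Let $G$ be a plane graph in which every odd cycle has at least two vertices in a set $Y$. Then there is $Z\subseteq Y$ such that $G-Z$ is bipartite and*
$$2|Z|\le |Y|+\tfrac12 q(G).$$

*Proof.* Let $N$ be the set of faces and $T$ the set of odd faces. For each $y\in Y$, take as a hyperedge the set $e_y$ of faces incident with $y$.

For $S\subseteq N$, let $\partial S$ be the set of edges of $G$ that have a face of $S$ on exactly one side. Going around a vertex shows that it has even degree in $\partial S$. It also shows that $S$ cuts $e_y$ exactly when $y$ is incident with an edge of $\partial S$. Moreover,
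$$|\partial S|\equiv\sum_{f\in S}|f|\equiv|S\cap T|\pmod 2.$$

If $S$ is odd, then $\partial S$ decomposes into cycles, at least one of which is odd. That cycle has two vertices in $Y$, so $S$ cuts at least two hyperedges. Lemma 6 now gives a join $\{e_z:z\in Z\}$ with $|Z|\le |Y|/2+q(G)/4$.

Let $C$ be an odd cycle, and let $S$ be the set of faces inside it. Then $\partial S=E(C)$, so $S$ is odd. Hence $S$ cuts $e_z$ for some $z\in Z$, and this $z$ lies on $C$. Thus $G-Z$ is bipartite. ∎

The next lemma handles the solitary vertices that are not crowded. It is not needed for parts (a) and (b) of Corollary 2, beyond the trivial case $U=\emptyset$.

**Lemma 8.** *Let $G$ be a connected triangle-free plane graph of minimum degree at least 2, with $G[X]$ bipartite. Let $U\subseteq Y$ be the set of solitary vertices that are not crowded. Then*
$$2|U|+q(G-U)\le\sum_f(|f|-4),$$
*where the sum is over the faces of $G$.*

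*Proof.* Every face of $G$ has length at least 4, and every face of length 4 is bounded by a 4-cycle.

Extend a proper 2-coloring of $G[X]$ arbitrarily to a possibly improper 2-coloring of $G$. Every monochromatic edge has an end in $Y$. The length of any closed walk has the same parity as the number of monochromatic edges it traverses.

For each face $f$, define two numbers from its boundary walk.

- Let $j(f)$ be the number of visits to vertices of $U$ at which exactly one of the entering and leaving edges is monochromatic.
- Let $p(f)\in\{0,1\}$ be the parity of the number of traversals of monochromatic edges with no end in $U$.

Since $U$ is independent,
$$j(f)+p(f)\equiv|f|\pmod2.\tag{4}$$

Each $u\in U$ lies on an odd cycle whose other vertices are all in $X$. Exactly one of the two edges of that cycle at $u$ is monochromatic. Going around $u$, we therefore switch between monochromatic and non-monochromatic edges at least twice. Hence $\sum_f j(f)\ge2|U|$.

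The length of a face $F$ of $G-U$ has the parity of the number of monochromatic edge-sides on it. This is the parity of the sum of $p(f)$ over the faces $f$ of $G$ contained in $F$. Hence $\sum_f p(f)\ge q(G-U)$.

It remains to show that $j(f)+p(f)\le|f|-4$ for every face $f$. If $j(f)=0$, this follows from (4).

Suppose $j(f)\ge1$. Mark the $j(f)$ counted visits on the boundary walk. If $p(f)=1$, the walk also visits a vertex of $Y\setminus U$, and we mark one such visit. No two marked visits are consecutive, because vertices of $U$ have no neighbors in $Y$. Thus $j(f)+p(f)\le|f|/2$.

- If $|f|\ge8$, this is at most $|f|-4$.
- If $|f|=5,6,7$, then together with (4) it gives the bounds $1,2,3$, respectively.
- If $|f|=4$, then (4) forces two marked visits. A vertex of $U$ then lies on a 4-cycle with another vertex of $Y$, which is impossible. ∎

## 5. Proof of Theorem 1

Suppose $G$ is not $L$-colorable, where $L$ has lists of size 3 on $X$ and size 4 on $Y$. A vertex that is solitary or crowded in an induced subgraph has the same property in $G$. The hypotheses therefore pass to induced subgraphs, and we may assume that $G$ is $L$-critical. In particular, $G$ is connected and has minimum degree at least 3.

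Fix a plane embedding. Put $n=|V(G)|$ and $s=\sum_f(|f|-4)$. Euler's formula gives
$$|E(G)|=2n-4-\frac s2.\tag{5}$$

Let $U$ be the set of solitary vertices that are not crowded, and let $W$ be the set of solitary vertices that are crowded. By hypothesis, $|W|\le4$.

Every odd cycle of $G'=G-U-W$ has at least two vertices in $Y'=Y\setminus(U\cup W)$. Also $q(G')\le q(G-U)$. By Lemma 7, there is $Z'\subseteq Y'$ such that $G'-Z'$ is bipartite and
$$2|Z'|\le|Y|-|U|-|W|+\tfrac12q(G-U).$$

Put $Z=Z'\cup U\cup W$. Then $G-Z$ is bipartite, and Lemma 8 gives
$$2|Z|\le|Y|+|W|+|U|+\tfrac12q(G-U)\le|Y|+4+\frac s2.$$

All vertices of $Z$ have lists of size 4, so Lemma 5 applies. It yields
$$|E(G)|>|Z|+2|X|+3(|Y|-|Z|)=2n+|Y|-2|Z|\ge 2n-4-\frac s2.$$
This contradicts (5). ∎

## 6. Limits of the result

**Correspondence coloring.** The authors of [9] ask whether results in this direction can be strengthened to weak degeneracy, which would imply their correspondence (DP) coloring versions [3]. For star forests this is impossible, even when $G$ is bipartite. The following example is in the spirit of the planar bipartite graphs of Bernshteyn and Kostochka [2] that are not DP-3-colorable.

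Take vertices $u,v$ with lists $\{1,2,3,4\}$. For each of the 16 pairs $(\alpha,\beta)$ of their colors, add:

- paths $uwv$, $\;ux_1x_2x_3v$, $\;ux_1'x_2'x_3'v$ and $uw'v$;
- edges $wx_2$ and $w'x_2'$;
- a vertex $y$ adjacent to $x_1,x_3,x_1',x_3'$.

Give $y$ the list $\{1,2,3,4\}$ and the other new vertices the list $\{1,2,3\}$. The graph is planar and bipartite, and its vertices with 3-element lists induce disjoint copies of $K_{1,3}$.

Let color $\alpha$ at $u$ conflict with color 1 at $w,w'$ and with color 3 at $x_1,x_1'$. Let color $\beta$ at $v$ conflict with color 2 at $w,w'$ and with color 3 at $x_3,x_3'$. Within each star, let equal colors conflict. If $(u,v)$ is colored $(\alpha,\beta)$, then $w$ and $w'$ receive color 3. Hence $x_1,x_3$ receive the same color in $\{1,2\}$, and so do $x_1',x_3'$.

Finally, for $i\in\{1,2\}$, let color $i$ at $x_1,x_3,x_1',x_3'$ conflict with colors $i,\ 3-i,\ 2+i,\ 5-i$ at $y$, respectively. No color remains for $y$. Thus Corollary 2(b) fails for correspondence coloring.

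**The remaining case.** By Theorem 1, any counterexample to the Hu–Zhu conjecture has at least five vertices that are both solitary and crowded. Our argument does not handle an unbounded number of them. In particular, it does not cover every case in which $G[X]$ is a long path or an even cycle.
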